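\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\DHa}{DHam}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\p}{\partial}
\newcommand{\f}{\overrightarrow}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ov}{\overline}
\newcommand{\smooth}{\mathcal{C}^{\infty}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1 step:}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title{Attainable Hamiltonian diffeomorphisms and densities of mechanical systems on arbitrary manifolds}
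\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a mechanical Hamiltonian system on a connected Riemannian manifold $M$, controlled through its potential. We prove that it is small-time approximately controllable in the group $\DHa(T^*M)$ of Hamiltonian diffeomorphisms if and only if $M$ is non-compact and the vertical shears are small-time approximately reachable. The second condition is met by a suitable finite family of potentials on every complete manifold. Kazandjian, Pozzoli and Sigalotti proved controllability in the group for a system on $\R^d$ and asked whether it holds on $\T^d$. The answer is negative, even in the $\mathcal C^0$-topology and in arbitrarily long time.

Under the same condition on vertical shears, we show that the Liouville equation is small-time approximately controllable in $L^r(T^*M)$, whether or not $M$ is compact.

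The positive results rest on periodic flows built from actions of the affine group of the line. The obstruction comes from action minimization.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The model}

Throughout the paper, $M$ is a connected Riemannian manifold without boundary, of dimension $d\ge1$. On $T^*M$ we use the Poisson bracket $\{F,G\}=\p_pF\cdot\p_qG-\p_qF\cdot\p_pG$, the Hamiltonian vector fields $\f F=\{F,\cdot\}$, and the Liouville measure $\Vol$. The group $\DHa(T^*M)$ consists of the time-one maps of smooth time-dependent Hamiltonians with globally defined flow.

Given $V_0,\dots,V_m\in\smooth(M)$, set
\begin{equation}\label{eq:H}
H_u(q,p)=\K(q,p)+V_0(q)+\sum_{j=1}^m u_jV_j(q),\qquad \K(q,p)=\frac{|p|^2}{2}.
\end{equation}
We assume that $\f{H_u}$ is complete for each $u\in\R^m$. A control is a piecewise constant map $u:[0,\tau]\to\R^m$. It determines the flow $\Phi^\tau_{H_u}$ of
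\begin{equation}\label{eq:hamilton}
\dot q=\p_pH_{u(t)},\qquad \dot p=-\p_qH_{u(t)}.
\end{equation}
Following Kazandjian, Pozzoli and Sigalotti \cite{KPS}, we also let it act on densities $\rho_0\in L^r(T^*M)$, $1\le r<\infty$, by
\begin{equation}\label{eq:liouville}
\rho_0\longmapsto\rho_0\circ\Phi^\tau_{H_u},
\end{equation}
and we refer to \eqref{eq:liouville} as the Liouville equation. Unless otherwise stated, smooth functions and maps converge in the compact-open topology, that is, uniformly on compact sets together with all derivatives.

\begin{definition}[Small-time approximate reachability \cite{KPS}]
We write $\Psi\in\ov{\mathcal R_{\rm st}}$ if $\Phi^{\tau_n}_{H_{u_n}}\to\Psi$ for some controls $u_n$ and times $\tau_n\to0$. System \eqref{eq:hamilton} is \emph{small-time approximately controllable in $\DHa(T^*M)$} if every element of this group is in $\ov{\mathcal R_{\rm st}}$. Likewise, $\ov{R_{\rm st}}(\rho_0)$ is the set of $L^r$-limits of sequences $\rho_0\circ\Phi^{\tau_n}_{H_{u_n}}$ with $\tau_n\to0$.
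\end{definition}

The \emph{vertical shear} associated with $\varphi\in\smooth(M)$ is $S_\varphi(q,p)=(q,p+d\varphi(q))$. It is the time-one map of $-\varphi$, so the following condition is necessary for controllability in the group:
\begin{equation}\tag{V}\label{V}
S_\varphi\in\ov{\mathcal R_{\rm st}}\qquad\text{for every }\varphi\in\smooth(M).
\end{equation}

\subsection{Approximate controllability in $\DHa(T^*M)$}

Two systems satisfying \eqref{V} are studied in \cite{KPS}, one on $\R^d$ and one on $\T^d$. The first is proved there to be small-time approximately controllable in the group. For the second, the question is left open \cite[Section 1.3.2]{KPS}. Our main result settles it for all manifolds, metrics and potentials.

\begin{theorem}[Characterization of controllability]\label{thm:main}
System \eqref{eq:hamilton} is small-time approximately controllable in $\DHa(T^*M)$ if and only if $M$ is non-compact and \eqref{V} holds.
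\end{theorem}

Each implication follows from a stronger statement. The first one is local in $M$. In particular, it applies to a compact manifold with one point removed.

\begin{theorem}[Controllability over non-compact open sets]\label{thm:local}
Assume \eqref{V}, and let $\Omega\subset M$ be open, connected and non-compact. Let $(F_t)_{t\in[0,1]}$ be a smooth time-dependent Hamiltonian on $T^*\Omega$. Let $\Psi$ be its time-one map, defined on the open set $O$ of points whose trajectory exists in $T^*\Omega$ up to time $1$. Then there are controls $u_n$ and times $\tau_n\to0$ such that $\Phi^{\tau_n}_{H_{u_n}}\to\Psi$ on $O$.
\end{theorem}

The second one puts no restriction on the time or on the potentials, and involves no derivatives of the flow.

\begin{theorem}[Obstruction on compact manifolds]\label{thm:compact}
Let $M$ be compact, and let $\Psi$ be either
\begin{itemize}
\item[(a)] the backward geodesic flow $e^{-t\f\K}$, with $t>0$; or
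\item[(b)] on the flat torus $M=\T^d$, a horizontal shear $(q,p)\mapsto(q+\nabla g(p),p)$, with $g\in\smooth(\R^d)$ not convex.
\end{itemize}
Then no sequence $\Phi^{\tau_n}_{H_{u_n}}$, with $\tau_n\ge0$ arbitrary, converges to $\Psi$ uniformly on compact sets.
\end{theorem}

Part (b) gives a negative answer to the question of \cite[Section 7.2]{KPS}, whether the horizontal shears of $T^*\T^d$ are approximately reachable. We do not give a full description of $\ov{\mathcal R_{\rm st}}$ for compact $M$.

\subsection{Approximate controllability in $L^r(T^*M)$}

The obstruction is not visible on densities. Set $\mathcal O(\rho_0)=\{\rho_0\circ\Phi\mid\Phi\in\DHa(T^*M)\}$ and
\[
\mathcal L(\rho_0)=\big\{\rho_1\in L^r(T^*M)\mid \Vol(\{\mu<\rho_1<\nu\})=\Vol(\{\mu<\rho_0<\nu\})\text{ for all }\mu<\nu\big\}.
\]

\begin{theorem}[Controllability of the Liouville equation]\label{thm:densities}
Assume \eqref{V}. For every $r\in[1,\infty)$ and every $\rho_0\in L^r(T^*M)$,
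\[
\ov{R_{\rm st}}(\rho_0)=\ov{\mathcal O(\rho_0)}=\mathcal L(\rho_0).
\]
\end{theorem}

These equalities are proved in \cite{KPS} for the two systems on $\R^d$ and $\T^d$. For general $M$, the new one is the first. The second follows from a lemma of Katok \cite{Katok}, in the form given by Lempert \cite{Lempert}.

\subsection{Examples on every complete manifold}

Condition \eqref{V} can be achieved with finitely many controls.

\begin{prop}\label{prop:finite}
Let $\iota:M\to\R^N$ be an injective isometric immersion with $|\iota|$ constant. If $1,V_1,\dots,V_m$ span a space containing all polynomials of degree at most $3$ in $\iota_1,\dots,\iota_N$, then \eqref{V} holds.
\end{prop}

Such an $\iota$ always exists. Take an isometric embedding of $M$ in a Euclidean space \cite{Nash}, and compose each coordinate with the injective unit-speed curve
\[
s\mapsto 3^{-1/2}(\cos s,\sin s,\cos\sqrt2s,\sin\sqrt2s).
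\]
The monomials in $\iota$ are bounded. If they are used as control potentials, $M$ is complete and $V_0$ is bounded below, then conservation of energy makes each $\f{H_u}$ complete. We obtain the following.

\begin{cor}
On every complete connected Riemannian manifold $M$ there are bounded potentials $V_1,\dots,V_m$ with the following property. For every smooth $V_0$ bounded below, the conclusion of Theorem~\ref{thm:densities} holds, and \eqref{eq:hamilton} is small-time approximately controllable in $\DHa(T^*M)$ exactly when $M$ is non-compact.
\end{cor}

\subsection{Proof strategy}

The difficulty is to reverse the drift. On $\R^d$, this is done in \cite{AKP,KPS} by means of the periodicity of the harmonic oscillator, after dilations have been used to speed up the drift. We keep this scheme, but both ingredients need a substitute on a general manifold.

Dilations are replaced by rapidly oscillating diffeomorphisms of $M$. Averaging the kinetic energy over them shows that the forward flow of every nonnegative quadratic form in $p$ is reachable in small time (Proposition~\ref{prop:quadratic}).

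The oscillator is replaced by the Hamiltonian
\[
\tfrac12\big(\langle p,X\rangle-n\big)^2+\tfrac1{2n^2}\langle p,E\rangle^2,
\]
where $X,E$ are vector fields on $M$ with $[X,E]=X$. Its low-energy orbits are periodic, with periods tending to $2\pi$ as $n\to\infty$. If $Xf=1$ on an open set $U$, then the shear $S_{nf}$ moves any compact subset of $T^*U$ into this regime (Proposition~\ref{prop:reverse}). The equation $Xf=1$ cannot hold on all of a compact manifold. On a non-compact one, we construct $X,E,f$ for every relatively compact $U$ (Proposition~\ref{prop:affine}).

For Theorem~\ref{thm:compact}, we compare action minimizers with different boundary costs. The resulting inequality involves only their endpoints, so it passes to $\mathcal C^0$-limits.

\subsection{Some additional literature}

Enlarging a system by a closed cone of attainable vector fields is classical \cite{Jurdjevic}. Convex combinations of conjugates of the drift are the ``good brackets'' of Agrachev \cite{Agrachev}. Conjugating the drift by large shears, to obtain $|\nabla\varphi|^2$ and gradient flows, is the classical analogue of arguments of Duca and Nersesyan \cite{DN} and of Beauchard and Pozzoli \cite{BP1}. Kazandjian, Mohsen and Pozzoli \cite{KMP} proved that gradients generate all vector fields of a compact manifold; we use an elementary local version of this fact. Nash embeddings were used by Buffe, Duca and Parada \cite{BDP} to produce finite saturating families on compact manifolds, and Proposition~\ref{prop:finite} is a variant that covers non-compact ones.

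Beauchard and Pozzoli \cite{BP2} recently gave a general sufficient condition for the approximate control of diffeomorphisms, with a Hamiltonian example on $T^*\R^d$. We know of no earlier result on controllability of \eqref{eq:hamilton} in the group beyond Euclidean spaces. The proof in \cite{KPS} relies on the theorem of Berger and Turaev \cite{BT} on shears, which is not needed here.

The search for periodic flows over non-compact manifolds was motivated by Cieliebak's splitting of subcritical Stein manifolds \cite{Cieliebak}. Constraints imposed on Hamiltonian flows by fibrewise convexity were studied by Bialy and Polterovich \cite{BiPo}. Neither work is used in the proofs.

\medskip

Section~\ref{sec:tools} sets up the cones of reachable Hamiltonians, and Section~\ref{sec:quadratic} treats Hamiltonians of degree at most two. The fields $X,E$ are built in Section~\ref{sec:affine}. Theorem~\ref{thm:local} is proved in Section~\ref{sec:local}, Theorems~\ref{thm:compact} and~\ref{thm:main} in Section~\ref{sec:compact}, Theorem~\ref{thm:densities} in Section~\ref{sec:densities}, and Proposition~\ref{prop:finite} in Section~\ref{sec:finite}.

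\section{Some properties of the approximately reachable sets}\label{sec:tools}

We work with maps defined on open subsets of $T^*M$. Flows and compositions are taken on their maximal domains. Convergence $\Psi_n\to\Psi$ includes the requirement that each compact subset of the domain of $\Psi$ lie in the domain of $\Psi_n$ for large $n$.

We use four standard facts on smooth vector fields (see, e.g., \cite{AS}). If $Z_n\to Z$, then $e^{tZ_n}(z)\to e^{tZ}(z)$ as maps of $(t,z)$. Moreover,
\begin{gather}
\big(e^{Z/n}e^{Z'/n}\big)^n\to e^{Z+Z'},\qquad
\big(e^{-Z'/\sqrt n}e^{-Z/\sqrt n}e^{Z'/\sqrt n}e^{Z/\sqrt n}\big)^n\to e^{[Z,Z']},\label{eq:trotter}\\
e^{Z_{(n-1)/n}/n}\circ\dots\circ e^{Z_{1/n}/n}\circ e^{Z_0/n}\to\text{the time-one map of }(Z_t)_{t\in[0,1]}.\label{eq:euler}
\end{gather}
Completeness is not required, since one can cut the fields off outside a compact neighborhood of the limiting trajectories.

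\begin{definition}
Let $T\ge0$. A smooth map $\Psi$ from an open subset of $T^*M$ to $T^*M$ belongs to $\A_T$ if it is a limit of maps $\Phi^{\tau_n}_{H_{u_n}}$ with $\limsup\tau_n\le T$. For $\Omega\subset M$ open, we set
\[
\W_T(\Omega)=\big\{F\in\smooth(T^*\Omega)\mid e^{t\f F}\in\A_{tT}\text{ for all }t\ge0\big\},\qquad
\g(\Omega)=\W_0(\Omega)\cap(-\W_0(\Omega)).
\]
Here $e^{t\f F}$ is the local flow in $T^*\Omega$. We omit $\Omega$ when $\Omega=M$.
\end{definition}

Concatenation of controls gives $\A_T\circ\A_{T'}\subset\A_{T+T'}$. By a diagonal argument, if $\Psi_n\in\A_{T_n}$, $\Psi_n\to\Psi$ and $T_n\to T$, then $\Psi\in\A_T$.

\begin{lemma}\label{lem:cone}
The following properties hold.
\begin{itemize}
\item[(i)] $\W_T(\Omega)+\W_{T'}(\Omega)\subset\W_{T+T'}(\Omega)$, and $\lambda\W_T(\Omega)\subset\W_{\lambda T}(\Omega)$ for $\lambda\ge0$.
\item[(ii)] If $F_n\in\W_{T_n}(\Omega)$, $F_n\to F$ and $T_n\to T$, then $F\in\W_T(\Omega)$.
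\item[(iii)] $\g(\Omega)$ is a closed Lie subalgebra of $\smooth(T^*\Omega)$. The time-one map of a smooth time-dependent Hamiltonian with values in $\g(\Omega)$ is in $\A_0$.
\item[(iv)] If $\sigma$ is a symplectomorphism of $T^*M$ with $\sigma^{\pm1}\in\A_0$, and $F\in\W_T$, then $F\circ\sigma\in\W_T$.
\item[(v)] If $F\in\W_T(\Omega)$, then $F|_{T^*U}\in\W_T(U)$ for every open $U\subset\Omega$. Conversely, if the latter holds for every open $U\Subset\Omega$, then $F\in\W_T(\Omega)$.
\item[(vi)] $H_u\in\W_1$ for all $u\in\R^m$, and $1,V_1,\dots,V_m\in\g$.
\end{itemize}
\end{lemma}

\begin{proof}
Items (i)--(iii) follow from the four facts above and the two properties of $\A_T$. For (iv), the flow of $F\circ\sigma$ is $\sigma^{-1}e^{t\f F}\sigma$. In (v), the first claim is immediate. For the converse, the trajectories of duration $t$ issued from a compact subset of the domain of $e^{t\f F}$ all lie in some $T^*U$ with $U\Subset\Omega$. In (vi), $e^{t\f{H_u}}$ is reached exactly in time $t$. Taking $u=\pm e_j/\tau$, where $e_j$ is the $j$-th basis vector, gives $\tau H_0\pm V_j\in\W_\tau$. We then let $\tau\to0$.
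\end{proof}

In particular, each $\W_T$ is closed and convex. Condition \eqref{V} is equivalent to $\smooth(M)\subset\g$.

\section{Hamiltonians of degree at most two in the momentum}\label{sec:quadratic}

For a vector field $Y$ on $M$, let $h_Y(q,p)=\langle p,Y(q)\rangle$. Then $\{h_Y,h_{Y'}\}=h_{[Y,Y']}$, and the flow of $h_Y$ is the cotangent lift of the flow of $Y$. We write $\Gamma(\varphi,\psi)=\langle\nabla\varphi,\nabla\psi\rangle$, so that
\begin{equation}\label{eq:shear}
\K\circ S_\varphi=\K+h_{\nabla\varphi}+\tfrac12\Gamma(\varphi,\varphi).
\end{equation}
In this section we assume \eqref{V}. Hence $\K=H_0-V_0\in\W_1$.

\subsection{Linear Hamiltonians}

\begin{prop}\label{prop:linear}
For every vector field $Y$ on $M$, we have $h_Y\in\g$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cone} and \eqref{eq:shear},
\[
\tau\K+h_{\nabla\varphi}=\tau\,\K\circ S_{\varphi/\tau}-\frac{\Gamma(\varphi,\varphi)}{2\tau}\in\W_\tau.
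\]
Let $\tau\to0$, and apply the result to $\pm\varphi$. We find that the closed Lie algebra $\mathfrak v=\{Y\mid h_Y\in\g\}$ contains all gradients. It therefore contains $[\nabla a,\nabla(a^2/2)]=|\nabla a|^2\nabla a$ for every $a\in\smooth(M)$. By polarization it contains
\[
\Theta(a,b,c)=\Gamma(a,b)\nabla c+\Gamma(b,c)\nabla a+\Gamma(c,a)\nabla b.
\]
Since $\Theta$ is symmetric and is a derivation in each argument,
\[
3\varphi|\nabla a|^2\nabla a=\varphi\,\Theta(a,a,a)=\Theta(\varphi a,a,a)-\tfrac12\Theta(a^2,\varphi,a)\in\mathfrak v
\]
for all $a,\varphi\in\smooth(M)$. Letting $a$ range over extensions of local coordinates, we obtain every vector field with compact support in a chart. A partition of unity and the closedness of $\mathfrak v$ give the result.
\end{proof}

\subsection{Nonnegative quadratic Hamiltonians}

By a \emph{quadratic form} we mean a smooth function on the cotangent bundle which is a quadratic form on each fibre.

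\begin{prop}\label{prop:quadratic}
Every nonnegative quadratic form on $T^*M$ belongs to $\W_0$.
\end{prop}

\begin{proof}
Take a chart $q=(x,z)\in\R\times\R^{d-1}$, with momenta $p=(\xi,\zeta)$. Write
\[
2\K=g^{xx}\xi^2+2\xi L_1+L_2,
\]
where $L_1$ is linear and $L_2$ is quadratic in $\zeta$, with coefficients depending on $q$.

\step{First} Let $b$ be smooth, with compact support in the chart and $|b|<1$. For $\e>0$ small and $\theta\in\R$, set
\[
\phi_{\e,\theta}(x,z)=\big(x+\e\,b(x,z)\sin\vartheta,\ z\big),\qquad \vartheta=\frac x\e+\theta.
\]
The $x$-derivative of the first component is $J=1+b\cos\vartheta+\e\,\p_xb\,\sin\vartheta>0$. So $\phi_{\e,\theta}$ extends by the identity to a diffeomorphism of $M$. Replacing $b$ by $sb$, $s\in[0,1]$, gives a compactly supported isotopy to the identity. By Proposition~\ref{prop:linear} and Lemma~\ref{lem:cone}(iii), the cotangent lift $\hat\phi_{\e,\theta}$ and its inverse are in $\A_0$. Hence $\K\circ\hat\phi_{\e,\theta}\in\W_1$. In the chart,
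\[
\K\circ\hat\phi_{\e,\theta}=\K\Big(x+\e b\sin\vartheta,\ z,\ \frac\xi J,\ \zeta-\e\sin\vartheta\,\frac{\xi}{J}\,\p_zb\Big).
\]
Regarded as a function of the independent variables $(q,p,\e,\vartheta)$, the right-hand side is smooth up to $\e=0$ and $2\pi$-periodic in $\vartheta$. Its mean over $\theta\in[0,2\pi]$ equals its mean over $\vartheta$. This mean is therefore smooth in $(q,p,\e)$, and it converges with all derivatives as $\e\to0$. It belongs to $\W_1$, which is closed and convex, and so does its limit.

The means of $(1+b\cos\vartheta)^{-1}$ and $(1+b\cos\vartheta)^{-2}$ are $w$ and $w^3$, where $w=(1-b^2)^{-1/2}$. We conclude that
\begin{equation}\label{eq:average}
w^3g^{xx}\xi^2+2w\,\xi L_1+L_2\in\W_2,
\end{equation}
this function being equal to $2\K$ outside the chart.

\step{Second} Let $a$ be smooth with compact support in the chart, and let $N>0$. Choose
\[
b=\frac{a\sqrt{N(2+Na^2)}}{1+Na^2},\qquad\text{so that}\qquad w=1+Na^2.
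\]
Dividing \eqref{eq:average} by $N^3$ gives an element of $\W_{2/N^3}$. Letting $N\to\infty$, we obtain
\begin{equation}\label{eq:rankone}
a^6g^{xx}\xi^2\in\W_0.
\end{equation}

\step{Third} Let $Q$ be positive definite and let $q_0\in M$. On $T^*_{q_0}M$, choose linear forms $\ell_j$, $1\le j\le d(d+1)/2$, whose squares are a basis of the quadratic forms and have sum $Q(q_0,\cdot)$. This is possible because the sum of any basis of squares is positive definite, and all positive definite forms are linearly equivalent. Extend the $\ell_j$ with constant coefficients in a chart. Near $q_0$ we then have $Q=\sum_jc_j(q)\ell_j^2$, with $c_j$ smooth and positive.

Each $\ell_j$ is the momentum $\xi$ after a linear change of coordinates. So \eqref{eq:rankone}, with $a=\chi\,(c_j/g^{xx})^{1/6}$, gives $\chi^6Q\in\W_0$ for every smooth $\chi$ supported near $q_0$. A locally finite family with $\sum_i\chi_i^6=1$ yields $Q\in\W_0$. If $Q$ is only nonnegative, it is the limit of $Q+\e\K$.
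\end{proof}

\begin{rem}
It follows that $H_u\in\W_0$. Thus, under \eqref{V} and on any $M$, a map that is approximately reachable in some time is approximately reachable in small time.
\end{rem}

\section{Actions of the affine group on non-compact manifolds}\label{sec:affine}

This section does not involve the metric or the control system.

\begin{prop}\label{prop:affine}
Let $\Omega$ be a connected non-compact manifold and let $C\subset\Omega$ be compact. There exist vector fields $X,E$ and a function $f$ on $\Omega$, all smooth and compactly supported, such that
\[
[X,E]=X\ \text{ on }\Omega,\qquad Xf=1\ \text{ on a neighborhood of }C.
\]
\end{prop}

\begin{proof}
It suffices to find $f$ without the support condition, and then to multiply it by a cut-off function.

\step{First} \emph{A model on the line.} For $|s|<1$, set
\[
\sigma(s)=s\,e^{1/(1-s^2)},\qquad \chi_1=\frac1{\sigma'\cosh\sigma},\qquad \chi_2=\frac{\tanh\sigma}{\sigma'}.
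\]
As $s\to\pm1$, the function $1/\sigma'$ tends to zero with all its derivatives. The derivatives of $1/\cosh\sigma$ and $\tanh\sigma$ stay bounded, because each derivative of $\sigma$ is $O(\sigma^2)$. So $\chi_1,\chi_2$ extend by zero to smooth functions on $\R$, and $\chi_1>0$ on $(-1,1)$. In the coordinate $v=\sinh\sigma(s)$, the fields $\chi_1\p_s$ and $\chi_2\p_s$ are $\p_v$ and $v\p_v$. Hence
\begin{equation}\label{eq:model}
\chi_1\chi_2'-\chi_2\chi_1'=\chi_1.
\end{equation}
If $\dim\Omega=1$, we identify $\Omega$ with $\R$ so that $C\subset(-1,1)$. These two fields and $f=v$ near $C$ then prove the proposition. From now on, $d=\dim\Omega\ge2$.

\step{Second} \emph{Spheres with commuting collars.} Choose charts $y_1,\dots,y_k$ onto $\R^d$ such that the sets $\{|y_i|<1\}$ cover $C$. On the domain of $y_i$, put $x_i=|y_i|^2-r_i$, with $r_i\in(1,2)$. Define the following subsets of that domain:
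\[
B_i=\{x_i<0\},\qquad \Sigma_i=\{x_i=0\},\qquad N_i=\{|x_i|<\eta\}.
\]
By Sard's theorem, we can choose the $r_i$ so that, at every $q\in\Omega$, the differentials $dx_i$ with $q\in\Sigma_i$ are linearly independent. By compactness, the same holds with $\ov{N_i}$ in place of $\Sigma_i$ if $\eta>0$ is small. We claim that, after reducing $\eta$, there are vector fields $Y_i$ on $N_i$ such that
\begin{equation}\label{eq:collars}
Y_ix_j=\delta_{ij}\quad\text{and}\quad[Y_i,Y_j]=0\qquad\text{on }N_i\cap N_j,\text{ for all }i,j.
\end{equation}

The first condition is affine in $Y_i$ and locally solvable, so it is achieved by a partition of unity. The flow of $Y_i$ then identifies $N_i$ with $\Sigma_i\times(-\eta,\eta)$. Each $N_i\cap N_j$ is a union of entire flow lines of $Y_i$, because $x_j$ is constant along them for $j\ne i$.

To obtain commutation, we treat the pairs $(l,i)$ with $i<l$ in lexicographic order, modifying only $Y_l$. Let $\tilde Y$ be the field on $N_i\cap N_l$ that commutes with $Y_i$ and equals $Y_l$ along $\Sigma_i$. It has two properties.
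\begin{itemize}
\item[---] For every $j$, we have $\tilde Yx_j=\delta_{lj}$ on $N_i\cap N_l\cap N_j$. Indeed, this holds along $\Sigma_i$, and $Y_i(\tilde Yx_j)=\tilde Y(Y_ix_j)=0$.
\item[---] For $j<i$, we have $[Y_j,\tilde Y]=0$ on $N_i\cap N_l\cap N_j$. Indeed, the pairs $(i,j)$ and $(l,j)$ have already been treated. By the Jacobi identity, $[Y_j,\tilde Y]$ commutes with $Y_i$. Along $\Sigma_i$ it equals $[Y_j,Y_l]=0$, since $Y_j$ is tangent to $\Sigma_i$ and $\tilde Y=Y_l$ there.
\end{itemize}
Replace $Y_l$ by $Y_l+\chi(x_i)(\tilde Y-Y_l)$, where $\chi\in\smooth_c(-\eta,\eta)$ equals $1$ on $[-\eta/2,\eta/2]$. Then halve $\eta$. Since $Y_jx_i=0$ for $j<i$, all relations obtained so far are preserved, and now $[Y_i,Y_l]=0$. This proves the claim. After rescaling the $x_i$ and the $Y_i$, we may assume that $\eta=2$.

\step{Third} \emph{The fields and the function.} Extending each term by zero, define
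\[
X=\sum_{i=1}^k\chi_1(x_i)Y_i,\qquad E=\sum_{i=1}^k\chi_2(x_i)Y_i.
\]
By \eqref{eq:collars}, terms with different indices commute. By \eqref{eq:model}, $[X,E]=X$. We now solve $Xf=1$ on
\[
N=\bigcup_{i=1}^k\{|x_i|<1/2\}.
\]
This is an instance of solvability in the absence of trapped orbits \cite{DH}, and we give an explicit formula.

On $N_i$ we have $Xx_i=\chi_1(x_i)$. So $\{|x_i|<1\}$ is invariant under the flow of $X$, and each trajectory spends time at most $c=\int_{-3/4}^{3/4}ds/\chi_1(s)$ in $\{|x_i|<3/4\}$. Let $\kappa:\Omega\to[0,1]$ be smooth, equal to $0$ on $N$ and to $1$ outside $\bigcup_i\{|x_i|<3/4\}$. Let $\beta\in\smooth(\R)$ satisfy $\beta(0)=1$ and $\beta=0$ on $[1,\infty)$. With $T=kc+1$, put
\[
I(q,t)=\int_0^t\kappa(e^{-sX}q)\,ds,\qquad f(q)=\int_0^T\beta(I(q,t))\,dt.
\]
Then $I(q,T)\ge1$ for all $q$, and $XI=\kappa(q)-\p_tI$. For $q\in N$, it follows that
\[
Xf(q)=-\int_0^T\p_t\big[\beta(I(q,t))\big]\,dt=\beta(0)-\beta(I(q,T))=1.
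\]

\step{Fourth} \emph{Moving $C$ into $N$.} It remains to find a diffeomorphism $\phi$ of $\Omega$ with $\phi(C)\subset N$, since the pull-back of $(X,E,f)$ by $\phi$ then has the required properties.

Let $\mathcal J$ be the set of indices $j$ such that $B_j\not\subset\bigcup_{i<j}\ov{B_i}$. For $j\in\mathcal J$, pick $o_j\in B_j\setminus\bigcup_{i<j}\ov{B_i}$. Set $B=\bigcup_iB_i$, which contains $C$. A component of $B$ contained in $C$ would be open and compact, which is impossible because $\Omega$ is connected and non-compact. So every component of $B$ meets the open set $\Omega\setminus C$. The compactly supported diffeomorphisms of a connected manifold of dimension at least $2$ act transitively on tuples of distinct points. Hence there is a diffeomorphism $\phi_0$, with compact support in $B$, such that $C_0=\phi_0(C)$ contains none of the $o_j$.

We now define $C_j=\phi_j(C_{j-1})$ for $j=1,\dots,k$, with $\phi_j$ compactly supported in $B_j$, so that
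\begin{equation}\label{eq:push}
C_j\cap(B_1\cup\dots\cup B_j)\subset N.
\end{equation}
If $j\notin\mathcal J$, take $\phi_j={\rm id}$. Then \eqref{eq:push} follows from the previous stage, because $B_j\subset\bigcup_{i<j}(B_i\cup\Sigma_i)$ and $\Sigma_i\subset N$.

If $j\in\mathcal J$, then $o_j\notin C_{j-1}$, because $\phi_1,\dots,\phi_{j-1}$ fix $o_j$. Take a small ball around $o_j$ disjoint from $C_{j-1}$, and let $\phi_j$ expand it, inside $B_j$, until it covers $\{x_j\le-1/2\}$. Then $C_j\cap B_j\subset N$, while $C_j\setminus B_j=C_{j-1}\setminus B_j$. This gives \eqref{eq:push}.

Finally $C_k\subset B$, so $C_k\subset N$, and we take $\phi=\phi_k\circ\dots\circ\phi_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

In this section we assume \eqref{V}.

\subsection{Reversing one quadratic Hamiltonian}

\begin{prop}\label{prop:reverse}
Let $X,E$ be compactly supported vector fields on $M$ with $[X,E]=X$. Let $f\in\smooth(M)$ satisfy $Xf=1$ on an open set $U$. Then $-h_X^2\in\W_0(U)$.
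\end{prop}

\begin{proof}
For $n\ge1$, set
\[
A=h_X-n,\qquad B=\frac{h_E}{n},\qquad G_n=\frac{A^2+B^2}{2}.
\]
By Propositions~\ref{prop:linear} and~\ref{prop:quadratic}, $G_n\in\W_0$.

\step{First} We show that every $z\in T^*M$ with $2G_n(z)<n^2$ satisfies
\begin{equation}\label{eq:period}
e^{T\f{G_n}}(z)=z\qquad\text{for}\qquad T=2\pi\big(1-2G_n(z)/n^2\big)^{-1/2}.
\end{equation}
Since $\{A,B\}=1+A/n$, along the flow of $G_n$ we have
\begin{equation}\label{eq:planar}
\dot A=-B\,(1+A/n),\qquad \dot B=A\,(1+A/n).
\end{equation}
On the circle $(A,B)=\varrho(\cos\vartheta,\sin\vartheta)$, with $0<\varrho<n$, this reads $\dot\vartheta=1+(\varrho/n)\cos\vartheta$. Hence the solution of \eqref{eq:planar} has period $2\pi(1-\varrho^2/n^2)^{-1/2}$, and it stays in the half-plane $\{A>-n\}$. The origin is an equilibrium.

To lift this periodicity to $T^*M$, note that $h_X(z)>0$ and that $\f{h_X},\f{h_E}$ are complete. Consider
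\[
\Lambda:\R^2\to T^*M,\qquad \Lambda(s,t)=e^{s\f{h_X}}e^{t\f{h_E}}(z).
\]
The relation $\{h_X,h_E\}=h_X$ gives $\p_s\Lambda=\f{h_X}$ and $\p_t\Lambda=\f{h_E}-s\f{h_X}$ along $\Lambda$. It also gives
\[
(h_X,h_E)\circ\Lambda(s,t)=\big(e^{-t}h_X(z),\ h_E(z)+se^{-t}h_X(z)\big).
\]
By the first two identities, $\f{G_n}=A\f{h_X}+(B/n)\f{h_E}$ is, along $\Lambda$, the image of a vector field on $\R^2$. By the last one, $(A,B)\circ\Lambda$ is a diffeomorphism from $\R^2$ onto $\{A>-n\}$, and it carries that vector field to \eqref{eq:planar}. So the trajectory of $z$ is the image under $\Lambda$ of a $T$-periodic curve. This proves \eqref{eq:period}.

\step{Second} Let $F_n=G_n\circ S_{nf}$, which is in $\W_0$ by Lemma~\ref{lem:cone}(iv). Since $Xf=1$ on $U$, we have on $T^*U$
\[
F_n=\frac12h_X^2+\frac12\Big(Ef+\frac{h_E}{n}\Big)^2\ \longrightarrow\ F:=\frac12h_X^2+\frac12(Ef)^2.
\]
In particular, the functions $T_n=2\pi(1-2F_n/n^2)^{-1/2}$ converge to the constant $2\pi$ on $T^*U$. By \eqref{eq:period}, for $z$ in a given compact subset of $T^*U$ and $n$ large, the $\f{F_n}$-orbit of $z$ is $T_n(z)$-periodic. Therefore
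\[
e^{2\pi\f{F_n}}(z)=e^{(2\pi-T_n(z))\f{F_n}}(z).
\]
The right-hand side involves only the flow for short times, which stays in $T^*U$. There the flows of $F_n$ converge to that of $F$, as maps of $(t,z)$. It follows that
\[
e^{2\pi\f{F_n}}\to{\rm id}\qquad\text{on }T^*U.
\]

\step{Third} Given $t\ge0$, choose an integer $k$ with $2\pi k\ge t$. The maps $e^{(2\pi k-t)\f{F_n}}$ belong to $\A_0$. On the domain of the local flow $e^{-t\f F}$ in $T^*U$,
\[
e^{(2\pi k-t)\f{F_n}}=\big(e^{2\pi\f{F_n}}\big)^k\circ e^{-t\f{F_n}}\ \longrightarrow\ e^{-t\f F}.
\]
Hence $-F\in\W_0(U)$. By \eqref{V}, also $-h_X^2=-2F+(Ef)^2\in\W_0(U)$.
\end{proof}

\subsection{Generating all Hamiltonians}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:cone}(iii), it is enough to prove that $\g(\Omega)=\smooth(T^*\Omega)$.

\step{First} We show that every quadratic form $R$ on $T^*\Omega$ is in $\g(\Omega)$. Let $U\Subset\Omega$ be open. Proposition~\ref{prop:affine} gives $(X,E,f)$, which we extend by zero to $M$, with $Xf=1$ on an open set $U'$ such that $\ov U\subset U'\subset\Omega$. In particular, $X$ does not vanish on $U'$.

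The push-forward of this triple by a diffeomorphism compactly supported in $U'$ has the same properties. Given $q\in\ov U$, such a diffeomorphism can fix $q$ and move $X(q)$ into any prescribed line of $T_qM$. By compactness, we obtain finitely many triples $(X_i,E_i,f_i)$ such that the $X_i$ span the tangent space at each point of $\ov U$. The form $Q=\sum_ih_{X_i}^2$ is positive definite over $\ov U$, and $-Q\in\W_0(U)$ by Proposition~\ref{prop:reverse}.

For $\lambda$ large, $R+\lambda Q$ is positive definite over a neighborhood of $\ov U$. So it agrees on $T^*U$ with a nonnegative quadratic form on $T^*M$. By Proposition~\ref{prop:quadratic},
\[
R=(R+\lambda Q)-\lambda Q\in\W_0(U).
\]
Lemma~\ref{lem:cone}(v) gives $R\in\W_0(\Omega)$, and the same applies to $-R$.

\step{Second} We show by induction on $k$ that $\g(\Omega)$ contains the functions that are homogeneous polynomials of degree $k$ in $p$, with coefficients compactly supported in $\Omega$. The cases $k\le2$ are covered by \eqref{V}, Proposition~\ref{prop:linear} and the first step.

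Let $x$ be a coordinate of a chart in $\Omega$, with momentum $\xi$. Let $\varphi,\chi$ be compactly supported in the chart, with $\chi=1$ near the support of $\varphi$. Then
\[
\{\varphi\,\xi^k,\ x\chi\,\xi^2\}-\{x\varphi\,\xi^k,\ \chi\,\xi^2\}=(k+2)\,\varphi\,\xi^{k+1}.
\]
After a linear change of coordinates, $\xi$ can be any nonzero linear form in $p$ with constant coefficients. The $(k+1)$-th powers of these forms span the homogeneous polynomials of degree $k+1$. A partition of unity completes the induction.

By the Weierstrass theorem, applied in charts, polynomials in $p$ with compactly supported coefficients are dense in $\smooth(T^*\Omega)$. Since $\g(\Omega)$ is closed, the proof is complete.
\end{proof}

\section{Proof of Theorems~\ref{thm:compact} and~\ref{thm:main}}\label{sec:compact}

\subsection{An inequality satisfied by limits of mechanical flows}

\begin{lemma}\label{lem:selection}
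Let $M$ be compact and let $\alpha$ be a closed $1$-form on $M$. Suppose that $\Phi^{\tau_n}_{H_{u_n}}\to\Psi$ uniformly on compact sets. Then there are $q_0,Q_0\in M$ with $\Psi(q_0,\alpha(q_0))=(Q_0,\alpha(Q_0))$ and the following property. For all $\varphi,\psi\in\smooth(M)$, there exist $q,Q\in M$ such that
\begin{gather}
\Psi\big(q,(\alpha+d\varphi)(q)\big)=\big(Q,(\alpha+d\psi)(Q)\big),\label{eq:chord}\\
\varphi(q)-\psi(Q)\le\varphi(q_0)-\psi(Q_0).\label{eq:monotone}
\end{gather}
\end{lemma}

\begin{proof}
We may assume $\tau_n>0$, by continuity of the flow in time. Let $V^n(t,\cdot)$ be the potential of $H_{u_n(t)}$. For $\gamma\in H^1([0,\tau_n],M)$, set
\[
\mathcal S_n(\gamma)=\int_0^{\tau_n}\Big(\frac{|\dot\gamma|^2}{2}-V^n(t,\gamma)-\alpha(\dot\gamma)\Big)\,dt.
\]
Since $M$ is compact, the direct method gives a minimizer $\gamma_n$ of
\[
\gamma\mapsto\mathcal S_n(\gamma)+\varphi(\gamma(0))-\psi(\gamma(\tau_n)),
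\]
both endpoints being free. Call its endpoints $q^n$ and $Q^n$. The closed form $\alpha$ does not affect the Euler--Lagrange equation. So $\gamma_n$, together with the covector $p$ dual to $\dot\gamma_n$, solves \eqref{eq:hamilton}. The natural boundary conditions are $p(0)=(\alpha+d\varphi)(q^n)$ and $p(\tau_n)=(\alpha+d\psi)(Q^n)$. Thus \eqref{eq:chord} holds for $\Phi^{\tau_n}_{H_{u_n}}$ and $(q^n,Q^n)$.

Fix a minimizer $\gamma^0_n$ for $\varphi=\psi=0$, with endpoints $q^n_0$ and $Q^n_0$. The two minimality properties give
\[
\mathcal S_n(\gamma_n)+\varphi(q^n)-\psi(Q^n)\le\mathcal S_n(\gamma_n^0)+\varphi(q_0^n)-\psi(Q_0^n)\le\mathcal S_n(\gamma_n)+\varphi(q_0^n)-\psi(Q_0^n).
\]
Pass to a subsequence, independent of $\varphi$ and $\psi$, along which $(q_0^n,Q_0^n)\to(q_0,Q_0)$. For given $\varphi,\psi$, pass to a further subsequence along which $(q^n,Q^n)\to(q,Q)$. The initial conditions lie on the compact graphs of $\alpha$ and $\alpha+d\varphi$, so all the relations pass to the limit.
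\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Suppose that $\Psi$ is such a limit. In case (a), let $\alpha=0$. In case (b), let $\alpha=\lambda\cdot dq$, where $\lambda\in\R^d$ is a point at which the Hessian $D^2g(\lambda)$ has a negative eigenvalue. Let $q_0,Q_0$ be given by Lemma~\ref{lem:selection}.

Choose coordinates $y$ centered at $q_0$ and $y'$ centered at $Q_0$, as follows. In case (a), $Q_0=q_0$, and we use the same normal coordinates for both. In case (b), we use translates of the standard coordinates. Write the corresponding momenta as $\alpha+\eta$ and $\alpha+\eta'$. Near $(y,\eta)=(0,0)$, the map $\Psi$ takes the form
\begin{equation}\label{eq:linearization}
y'=y+D\eta+O(|y|^2+|\eta|^2),\qquad \eta'=\eta+O(|y|^2+|\eta|^2),
\end{equation}
where $D=-t\,{\rm Id}$ in case (a) and $D=D^2g(\lambda)$ in case (b). Fix a unit vector $v$ with $Dv=-sv$ and $s>0$. Fix also $\delta>0$ with $\delta\|D\|<1$.

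Let $\varphi_0\in\smooth(M)$ be positive away from $q_0$ and equal to $|y|^2/2$ near $q_0$. Let $\ell_0\in\smooth(M)$ equal $v\cdot y$ near $q_0$. Define $\varphi_1$ and $\ell_1$ in the same way, with $Q_0$ and $y'$. For $\e>0$, apply Lemma~\ref{lem:selection} to
\[
\varphi=\delta\varphi_0+\e\ell_0,\qquad \psi=-\delta\varphi_1+\e\ell_1.
\]
We obtain points $q_\e,Q_\e$ satisfying \eqref{eq:chord} and
\begin{equation}\label{eq:test}
\delta\big(\varphi_0(q_\e)+\varphi_1(Q_\e)\big)+\e\big(\ell_0(q_\e)-\ell_1(Q_\e)\big)\le0.
\end{equation}
By compactness, $|\ell_i|\le c\sqrt{\varphi_i}$ on $M$ for some constant $c$. So \eqref{eq:test} implies $\varphi_0(q_\e)+\varphi_1(Q_\e)=O(\e^2)$. Hence, for small $\e$, the two points lie in the charts, and their coordinates $y_\e,y'_\e$ are $O(\e)$. Along a sequence $\e\to0$, we have $y_\e/\e\to w$ and $y_\e'/\e\to w'$.

The momenta in \eqref{eq:chord} are $\eta=\delta y_\e+\e v$ and $\eta'=-\delta y'_\e+\e v$. Dividing \eqref{eq:linearization} by $\e$ and passing to the limit, we get
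\[
w'=-w,\qquad w'=w+D(\delta w+v).
\]
Therefore $(2+\delta D)w=sv$, that is, $w=sv/(2-\delta s)$. In particular, $v\cdot w>0$. But dividing \eqref{eq:test} by $\e^2$ and passing to the limit gives $\delta|w|^2+2\,v\cdot w\le0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $M$ is non-compact and \eqref{V} holds, apply Theorem~\ref{thm:local} with $\Omega=M$. Conversely, controllability implies \eqref{V}, since vertical shears are in $\DHa(T^*M)$. If $M$ is compact, then $e^{-\f\K}$ is in $\DHa(T^*M)$, but it is not in $\ov{\mathcal R_{\rm st}}$ by Theorem~\ref{thm:compact}.
\end{proof}

\section{Proof of Theorem~\ref{thm:densities}}\label{sec:densities}

We use the following form of Katok's Basic Lemma \cite{Katok}.

\begin{lemma}[{\cite[Lemma 3.2]{Lempert}}]\label{lem:katok}
Let $W$ be a connected symplectic manifold, compact or not. Let $\rho,\rho'\in L^1(W)$ satisfy $\Vol(\rho^{-1}(J))=\Vol(\rho'^{-1}(J))$ for every Borel set $J\subset\R$. Then there are time-one maps $\Psi_k$ of compactly supported Hamiltonian flows on $W$ such that $\rho\circ\Psi_k\to\rho'$ in $L^1(W)$.
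\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:densities}]
The inclusion $\ov{R_{\rm st}}(\rho_0)\subset\ov{\mathcal O(\rho_0)}$ is immediate. The inclusion $\ov{\mathcal O(\rho_0)}\subset\mathcal L(\rho_0)$ follows from preservation of volume, and is proved for arbitrary $M$ in \cite[Section 2.1]{KPS}. We show that $\mathcal L(\rho_0)\subset\ov{R_{\rm st}}(\rho_0)$.

Let $\Omega=M$ if $M$ is non-compact. Otherwise, let $\Omega$ be $M$ with one point removed. In both cases $\Omega$ is connected and non-compact, and $W=T^*\Omega$ has a complement of measure zero in $T^*M$.

\step{First} Let $\Psi$ be the time-one map of a compactly supported Hamiltonian flow on $W$, extended by the identity. By Theorem~\ref{thm:local}, there are flows $\Phi_n=\Phi^{\tau_n}_{H_{u_n}}$, with $\tau_n\to0$, that converge to $\Psi$ on $W$. If $\rho$ is continuous with compact support, then $\rho\circ\Phi_n\to\rho\circ\Psi$ almost everywhere. All these functions have the same $L^r$-norm, so the convergence holds in $L^r$. Composition with $\Phi_n$ or $\Psi$ is an isometry of $L^r$, so by density this extends to every $\rho\in L^r$. Thus $\rho_0\circ\Psi\in\ov{R_{\rm st}}(\rho_0)$.

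\step{Second} Let $\rho_1\in\mathcal L(\rho_0)$ and $\e>0$. The images of $\Vol$ under $\rho_0$ and $\rho_1$ are locally finite on $\R\setminus\{0\}$. They agree on open intervals, so they coincide on $\R\setminus\{0\}$. For $i=0,1$, let $\tilde\rho_i$ equal $\rho_i$ on $\{1/n<|\rho_i|<n\}$ and zero elsewhere. Choose $n$ so large that $\|\tilde\rho_i-\rho_i\|_{L^r}<\e$.

The functions $\tilde\rho_0,\tilde\rho_1$ are bounded and integrable, and both vanish on sets of infinite measure. So they satisfy the hypothesis of Lemma~\ref{lem:katok} on $W$. Since they are bounded, the convergence in that lemma also holds in $L^r$. We obtain $\Psi$ as in the first step with $\|\rho_0\circ\Psi-\rho_1\|_{L^r}<3\e$. As $\ov{R_{\rm st}}(\rho_0)$ is closed, it contains $\rho_1$.
\end{proof}

\section{Proof of Proposition~\ref{prop:finite}}\label{sec:finite}

Here \eqref{V} is not assumed. Let $\mathcal E=\smooth(M)\cap\g$, which is a closed vector space. Let $\mathcal P_k$ be the space of polynomials of degree at most $k$ in $\iota_1,\dots,\iota_N$. By Lemma~\ref{lem:cone}(vi), $\mathcal P_3\subset\mathcal E$. We must prove that $\mathcal E=\smooth(M)$.

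\step{First} For $\varphi\in\mathcal E$, Lemma~\ref{lem:cone}(iv) and \eqref{eq:shear} give
\[
\tau\,H_0\circ S_{\varphi/\sqrt\tau}=\tau H_0+\sqrt\tau\,h_{\nabla\varphi}+\tfrac12\Gamma(\varphi,\varphi)\in\W_\tau.
\]
Letting $\tau\to0$, we get $\Gamma(\varphi,\varphi)\in\W_0$. Set $\mathcal E'=\{\varphi\in\mathcal E\mid-\Gamma(\varphi,\varphi)\in\W_0\}$. The identity
\[
-\Gamma(\varphi+\psi,\varphi+\psi)=\Gamma(\varphi-\psi,\varphi-\psi)-2\Gamma(\varphi,\varphi)-2\Gamma(\psi,\psi)
\]
shows that $\mathcal E'$ is a vector space. By polarization, $\Gamma(\varphi,\psi)\in\mathcal E$ for all $\varphi,\psi\in\mathcal E'$.

\step{Second} Let $R=|\iota|$. The hypotheses on $\iota$ give $\sum_j|\nabla\iota_j|^2=d$ and $\sum_j\iota_j\nabla\iota_j=0$. Hence, for all $\varphi,\psi\in\smooth(M)$,
\begin{equation}\label{eq:product}
\sum_{j=1}^N\Gamma(\varphi\iota_j,\psi\iota_j)=d\,\varphi\psi+R^2\,\Gamma(\varphi,\psi).
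\end{equation}
By induction on $l$, it follows that the function
\[
\sum_{j_1,\dots,j_l=1}^N|\nabla(\iota_{j_1}\cdots\iota_{j_l})|^2
\]
is constant.

Suppose that $\mathcal P_k\subset\mathcal E$, with $k\ge3$. For $l\le k$, each term of this sum is in $\W_0$. The opposite of a term is a constant plus the sum of the others, so it is in $\W_0$ too. Thus $\mathcal P_k\subset\mathcal E'$. Applying \eqref{eq:product} to $\varphi,\psi\in\mathcal P_{k-1}$, we get $\varphi\psi\in\mathcal E$. So $\mathcal P_{2k-2}\subset\mathcal E$, and $2k-2>k$.

Therefore $\mathcal E$ contains all polynomials in $\iota$. The injective immersion $\iota$ is an embedding on each relatively compact open set, so these polynomials are dense in $\smooth(M)$. Hence $\mathcal E=\smooth(M)$. \qed

\begin{thebibliography}{99}

\bibitem{Agrachev} A.~Agrachev, \emph{``Good Lie brackets'' for control affine systems}, arXiv:2305.12879.

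\bibitem{AKP} A.~Agrachev, B.~Kazandjian, and E.~Pozzoli, \emph{Good Lie brackets for classical and quantum harmonic oscillators}, arXiv:2503.11307.

\bibitem{AS} A.~Agrachev and Yu.~Sachkov, \emph{Control Theory from the Geometric Viewpoint}, Springer, 2004.

\bibitem{BP1} K.~Beauchard and E.~Pozzoli, \emph{Small-time approximate controllability of bilinear Schr\"odinger equations and diffeomorphisms}, arXiv:2410.02383.

\bibitem{BP2} K.~Beauchard and E.~Pozzoli, \emph{Small-time controllability of affine systems and quadratic Lie brackets}, arXiv:2611.02293.

\bibitem{BT} P.~Berger and D.~Turaev, \emph{Generators of groups of Hamiltonian maps}, Israel J. Math., 267 (2025), pp.~237--252.

\bibitem{BiPo} M.~Bialy and L.~Polterovich, \emph{Hamiltonian diffeomorphisms and Lagrangian distributions}, Geom. Funct. Anal., 2 (1992), pp.~173--210.

\bibitem{BDP} R.~Buffe, A.~Duca, and H.~Parada, \emph{Saturating spaces for the squared-gradient nonlinearity on compact Riemannian manifolds via Nash embeddings}, arXiv:2610.29952.

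\bibitem{Cieliebak} K.~Cieliebak, \emph{Subcritical Stein manifolds are split}, preprint, 2002.

\bibitem{DN} A.~Duca and V.~Nersesyan, \emph{Bilinear control and growth of Sobolev norms for the nonlinear Schr\"odinger equation}, J. Eur. Math. Soc., 27 (2025).

\bibitem{DH} J.~J.~Duistermaat and L.~H\"ormander, \emph{Fourier integral operators. II}, Acta Math., 128 (1972), pp.~183--269.

\bibitem{Jurdjevic} V.~Jurdjevic, \emph{Geometric Control Theory}, Cambridge University Press, 1997.

\bibitem{Katok} A.~Katok, \emph{Ergodic perturbations of degenerate integrable Hamiltonian systems}, Math. USSR Izv., 7 (1973), pp.~535--571.

\bibitem{KMP} B.~Kazandjian, O.~Mohsen, and E.~Pozzoli, \emph{The Lie algebra generated by gradient vector fields}, arXiv:2607.26890.

\bibitem{KPS} B.~Kazandjian, E.~Pozzoli, and M.~Sigalotti, \emph{Orbits and attainable Hamiltonian diffeomorphisms of mechanical Liouville equations}, arXiv:2509.24960.

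\bibitem{Lempert} L.~Lempert, \emph{On the adjoint action of the group of symplectic diffeomorphisms}, arXiv:2009.06729.

\bibitem{Nash} J.~Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math., 63 (1956), pp.~20--63.

\end{thebibliography}

\end{document}
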